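\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\tw}[1]{{}^{2}\!#1}
\newcommand{\tri}{{}^{3}\!D_4}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Maximal tori determining the Weyl group]{Maximal tori determining the Weyl group of a reductive group over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garge proved that the maximal tori of a split semisimple group over a non-archimedean local field determine its Weyl group. We prove this for all connected reductive groups in residue characteristic at least $5$, using only the elliptic maximal tori. In every residue characteristic, the isogeny classes of these tori determine the relative Weyl group over the maximal unramified extension. In contrast with the split case, isogeny classes do not determine the absolute Weyl group: we construct semisimple counterexamples over every $p$-adic field.
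\end{abstract}

\maketitle

\section{Introduction.}

How much of a reductive group can be recovered from the list of its maximal tori? Garge (\cite[Theorem 1]{Ga1}, \cite{Ga2}) showed that two \emph{split} semisimple groups over a finite field, a number field or a non-archimedean local field have isomorphic Weyl groups if they have the same maximal tori. He also noted that it suffices to compare the tori up to isogeny. Here and below, an isomorphism of Weyl groups is required to match their simple factors.

Over number fields much more is now known. Prasad and Rapinchuk \cite{PR}, Garibaldi \cite{Gb}, and Garibaldi and Rapinchuk \cite{GR} have analysed the absolutely almost simple groups with the same maximal tori. For such groups over finitely generated fields, see \cite{CRR}. Over finite fields, Garge points out in \cite{Ga2} that his theorem is implicit in the work of Larsen and Pink \cite{LP}. To our recollection that paper also treats cosets of Weyl groups. We therefore regard twisted groups over finite fields, and unramified quasi-split groups over local fields, as known cases.

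This paper deals with arbitrary reductive groups over a local field, where the methods of these papers are not available. The Galois group is prosolvable, so there are in general no generic tori. A group which is not quasi-split may have very few maximal tori, and a ramified group has no unramified ones.

\subsection{Main results.}
Let $k$ be a non-archimedean local field with residue field $\F_q$ of characteristic $p$. For a connected reductive $k$-group $G$ we write
\begin{equation}\label{eq:factors}
G^{\rm ad}=\prod_i \Res_{L_i/k}H_i ,
\end{equation}
with $L_i/k$ finite separable and $H_i$ absolutely simple. We denote the absolute Weyl group by $W(G)$, so that $W(G)=\prod_i W(H_i)^{[L_i:k]}$.

A maximal $k$-torus is \emph{elliptic} if it is anisotropic modulo the centre of $G$. Such tori exist, and they are the maximal tori of least $k$-rank. Hence two groups with the same maximal tori have the same elliptic ones.

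\begin{main}\label{thm:main}
Assume that $p\geq 5$. Let $G_1$ and $G_2$ be connected reductive $k$-groups having the same elliptic maximal tori up to $k$-isomorphism. Then $W(G_1)\cong W(G_2)$.

More precisely, there is a bijection between the factors $\Res_{L/k}H$ of $G_1^{\rm ad}$ and those of $G_2^{\rm ad}$ which preserves the following: the ramification index and the residue degree of $L/k$, the Weyl group of $H$, and the orders of the groups through which the Galois group and the inertia group of $L$ act on the Dynkin diagram of $H$.

If $G_1$ and $G_2$ split over a tamely ramified extension, it suffices that they have the same elliptic maximal tori up to $k$-isogeny.
\end{main}

\begin{main}\label{thm:rel}
Let $p$ be arbitrary. Let $G_1$ and $G_2$ be connected reductive $k$-groups having the same elliptic maximal tori up to $k$-isogeny. Then their relative Weyl groups over the maximal unramified extension $k^{\rm ur}$ are isomorphic.

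If both groups split over $k^{\rm ur}$, then the hypothesis holds if and only if their maximal central tori are isogenous and the quasi-split inner forms of their adjoint groups are isomorphic, up to exchanging the types $B_n$ and $C_n$ in some simple factors.
\end{main}

\begin{main}\label{thm:ex}
Over every finite extension $k$ of $\Q_p$ there are two semisimple groups which have the same maximal tori up to $k$-isogeny and whose Weyl groups are not isomorphic.
\end{main}

Theorem \ref{thm:rel} contains the local case of Garge's theorem. Theorem \ref{thm:ex} shows that the tameness assumption in the last sentence of Theorem \ref{thm:main} cannot be omitted. We do not know whether Theorem \ref{thm:main} holds for $p=2,3$.

\subsection{Outline of the proof.}
To a torus we attach the characteristic polynomial of Frobenius on the inertia invariants of its character group. The polynomials arising from $G$ form a product of finite sets, one for each factor in (\ref{eq:factors}). Lemma \ref{lem:pyr} extracts from the product one quotient of two elements of each set. It refines an argument of Springer, reproduced in \cite[Chapter III]{Ga1}, which splits off the factors of largest Coxeter number.

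This gives Theorem \ref{thm:rel} in \S\ref{sec:rel}. To detect the ramification of the fields $L_i$, we add in \S\ref{sec:main} an invariant of the $p$-adic character lattice. Theorem \ref{thm:ex} is proved in \S\ref{sec:ex}.

\section{Galois cohomological lemmas.}\label{sec:gal}

Let $\Gamma\supset I\supset P$ be the absolute Galois group, the inertia group and the wild inertia group of $k$. Choose a Frobenius element $\sigma$ and a topological generator $\tau$ of $I/P$, so that $\Gamma=I\rtimes\overline{\langle\sigma\rangle}$ and $\sigma\tau\sigma^{-1}=\tau^q$ in $\Gamma/P$. When we discuss a single group $H$ over an extension $L$, the same letters refer to $L$.

Let $G$ be a connected reductive $k$-group. Its based root datum provides the character lattice $\Lambda$, the root lattice $Q$, the Weyl group $W$, and an action $\varphi:\Gamma\to\GL(\Lambda)$ preserving the simple roots. Put $V=Q\otimes\R$, with an invariant inner product.

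A \emph{parameter} is a continuous homomorphism $\rho:\Gamma\to\GL(\Lambda)$ such that $\rho(\gamma)\in W\varphi(\gamma)$ for all $\gamma$. It is \emph{elliptic} if it fixes no nonzero vector of $V$. A maximal torus $T$ gives a parameter $\rho$, unique up to conjugation by $W$, with $X^*(T)\cong(\Lambda,\rho)$. The torus is elliptic exactly when $\rho$ is.

The maximal tori $T$ of $G$ correspond to the families of maximal tori of the groups $H_i$ in (\ref{eq:factors}). If these have parameters $\rho_i$, then
\begin{equation}\label{eq:ind}
(Q,\rho)\cong\bigoplus_i\Ind_{L_i}^{k}(Q_i,\rho_i),
\end{equation}
and $T$ is elliptic if and only if all the $\rho_i$ are. The Galois module $\Lambda/Q$ does not depend on $T$, because $W$ acts trivially on it.

The first lemma is known. Its proof is Kneser's argument for the existence of anisotropic tori.

\begin{lem}\label{lem:exist}
Every elliptic parameter comes from a maximal torus of $G$.
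\end{lem}

\begin{proof}
We may assume that $G$ is semisimple and simply connected. Fix a maximal torus $T_0$, with normalizer $N$ and parameter $\rho_0$. An elliptic parameter $\rho$ gives the cocycle $\rho\rho_0^{-1}$ with values in $N/T_0$. The obstruction to lifting it to $N$ lies in $H^2(k,T)$, where $X^*(T)=(\Lambda,\rho)$ (\cite[I.5.6]{Se2}). This group vanishes by local duality, since $X^*(T)^\Gamma=0$ (\cite[I.2.4]{Mi}).

As $H^1(k,G)$ is trivial (\cite{Kn,BT}), a lift has the form $\gamma\mapsto g^{-1}\gamma(g)$. The torus $gT_0g^{-1}$ is defined over $k$ and has parameter $\rho$.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $\rho$ be a parameter and $N$ a closed subgroup of $\Gamma$. After conjugating $\rho$ by an element of $W$, the space $U=V^{\rho(N)}$ lies in $V^{\varphi(N)}$, and $\rho=\varphi$ on $N$ provided that no root is orthogonal to $U$. This proviso holds if $\dim U=\dim V^{\varphi(N)}$.
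\end{lem}

\begin{proof}
Let $\Psi$ be the set of roots orthogonal to $U$. Choose $u\in U$ orthogonal to no other root, and conjugate so that $u$ is dominant. For $\gamma\in N$, the vector $\varphi(\gamma)u$ is dominant and $W$-conjugate to $\rho(\gamma)u=u$, so it equals $u$. Hence $\rho(\gamma)\varphi(\gamma)^{-1}$ lies in the stabilizer $W(\Psi)$ of $u$, which fixes $U$ pointwise. This proves the first two assertions. The last holds because $V^{\varphi(N)}$ contains the sum of the fundamental weights.
\end{proof}

\begin{lem}\label{lem:ram}
Let $\Psi$ be a root system and $\rho_0:\Gamma\to\Aut(\Psi)$ a continuous homomorphism. There is a continuous homomorphism $\rho$, congruent to $\rho_0$ modulo $W(\Psi)$, such that $\rho(I)$ fixes no nonzero vector in the span of $\Psi$.
\end{lem}

\begin{proof}
By inducing from finite extensions of $k$, the assertion for $\Psi$ follows from the assertion for its irreducible components.

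In type $A_n$ we have $\rho_0(\gamma)\in\chi(\gamma)W(\Psi)$ for a character $\chi:\Gamma\to\{\pm1\}$. If $\chi$ is ramified, take $\rho=\chi\cdot 1$. Otherwise multiply $\chi$ by the homomorphism $\Gamma\to S_{n+1}$ given by a totally ramified separable extension of degree $n+1$. Thus the lemma holds whenever all components have type $A$.

For the other irreducible systems we may assume that $\rho_0$ preserves a base. If the diagram has no automorphism, then $-1\in W(\Psi)$, and we take $\rho=\chi\cdot1$ with $\chi$ ramified quadratic. In the remaining cases $\rho_0$ preserves a subsystem of full rank with components of type $A$, and we apply the previous paragraph to it. For $D_4$ and $E_6$, delete the central node of the extended diagram. For $D_n$ with $n\geq5$, take a product of copies of $D_2=A_1^2$ and $D_3=A_3$.
\end{proof}

\section{Reflection cosets and characteristic polynomials.}\label{sec:cox}

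Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and let $E$ be the free abelian multiplicative group generated by the $\Phi_d$. For $u\in E$, let $\m_d(u)$ be the exponent of $\Phi_d$ in $u$. In the \emph{lexicographic order} on $E$, we have $u>1$ if $\m_d(u)>0$ for the largest $d$ with $\m_d(u)\neq0$. The substitution $x\mapsto x^f$ preserves this order.

Put $y_n=x^n+1$. The $y_n$ are multiplicatively independent, and all their roots have even order.

\subsection{Coxeter polynomials.}
By a \emph{type} we mean the isomorphism class of a coset $W\phi$, where $W$ is an irreducible Weyl group in its reflection representation and $\phi$ is an automorphism of the Dynkin diagram. We identify $C_n$ with $B_n$. The types $X$ are listed in Table 1, each with an integer $h=h(X)$ and a polynomial $c=c_X$.

\begin{center}
{\bf Table 1}\\[1mm]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||l|c|c||l|c|c||}
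\hline
$X$ & $h$ & $c$ & $X$ & $h$ & $c$\\ \hline
$A_n$, $n\geq1$ & $n+1$ & $(x^{n+1}-1)/(x-1)$ & $G_2$ & $6$ & $\Phi_6$\\
$\tw A_n$, $n\geq 2$ even & $2n+2$ & $y_{n+1}/y_1$ & $\tri$, $F_4$ & $12$ & $\Phi_{12}$\\
$\tw A_n$, $n\geq3$ odd & $2n$ & $y_n$ & $E_6$ & $12$ & $\Phi_3\Phi_{12}$\\
$B_n$, $n\geq2$ & $2n$ & $y_n$ & $\tw E_6$ & $18$ & $\Phi_{18}$\\
$D_n$, $n\geq4$ & $2n-2$ & $y_{n-1}y_1$ & $E_7$ & $18$ & $\Phi_2\Phi_{18}$\\
$\tw D_n$, $n\geq4$ & $2n$ & $y_n$ & $E_8$ & $30$ & $\Phi_{30}$\\ \hline
\end{tabular}
\end{center}
\smallskip

We use the following facts from Springer's theory of regular elements and twisted Coxeter elements (\cite[\S\S3, 4, 6, 7]{Sp}). The integer $h$ is the largest order of an eigenvalue of an element of $W\phi$. The elements having an eigenvalue of order $h$ form one $W$-conjugacy class. They have order $h$ and characteristic polynomial $c$, and their eigenvectors for these eigenvalues lie on no reflecting hyperplane.

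An \emph{elliptic polynomial} of $X$ is the characteristic polynomial of an element of $W\phi$ without the eigenvalue $1$. For the classical types they are read off from cycle types.
\begin{itemize}
\item For $A_n$ the only one is $c$.
\item For $B_n$ they are the products $\prod y_{n_j}$ with $\sum n_j=n$, coming from products of negative cycles. For $D_n$ the number of parts $n_j$ must be even, and for $\tw D_n$ it must be odd.
\item For $\tw A_n$ the coset is $-S_{n+1}$, and they are the quotients $(\prod y_{n_j})/y_1$ with all $n_j$ odd and $\sum n_j=n+1$.
\end{itemize}
In these cases an elliptic polynomial belongs to a single $W$-conjugacy class, and the lexicographic order agrees with that of the partitions $(n_j)$. For the exceptional types we use the tables in \cite{Ca}, regarding $\tri$ as a coset in $W(F_4)$ and $\tw E_6$ as $-W(E_6)$. Every type other than $A_n$ has at least two elliptic polynomials.

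\begin{lem}\label{lem:cox}
If $c_X(x^f)=c_{X'}(x^{f'})$ and $(X,f)\neq(X',f')$, then $X$ and $X'$ belong to the same one of the two families
$$
{\rm (I)}\quad A_1,\ B_n,\ \tw D_n,\ \tw A_n\ (n\text{ odd});\qquad\quad
{\rm (II)}\quad \tw A_2,\ G_2,\ \tri,\ F_4,\ \tw E_6 .
$$
\end{lem}

\begin{proof}
The ratio of $h$ to the rank is the same for $X$ and $X'$. By Table 1, only three values of this ratio occur more than once: $3/2$ for $A_2$ and $D_4$, then $2$ for $E_6$ and family (I), and $3$ for family (II). The polynomial $c(x^f)$ has a multiple root for $D_4$ but not for $A_2$. It is a binomial for family (I) but not for $E_6$.
\end{proof}

\subsection{Products of finite sets.}
Let $A=E\times B$, where $B$ is a torsion-free abelian group. In this subsection $\m_d$ is applied to the first coordinate. We call a finite set $S\subset A$ with at least two elements a \emph{pyramid} of \emph{height} $h$ with \emph{apex} $c\in S$ if
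$$\m_h(c)=1,\qquad \m_h=0\text{ on }S\setminus\{c\},\qquad \m_d=0\text{ on }S\text{ for }d>h .$$
Given a total order on $A$ compatible with multiplication, the \emph{edge} of $S$ is
$$\delta(S)=c^{-1}\max\big(S\setminus\{c\}\big).$$
The edge determines the height.

We specify orders by a list $(\lambda_1,\lambda_2,\dots)$ of homomorphisms from $A$ to ordered groups. Elements are compared first by $\lambda_1$, then by $\lambda_2$, and so on, and finally by any fixed compatible total order.

\begin{lem}\label{lem:pyr}
Let $S_1,\dots,S_r$ and $S'_1,\dots,S'_{r'}$ be pyramids, and suppose that $zS_1\cdots S_r=z'S'_1\cdots S'_{r'}$ for some $z,z'\in A$. Then, for every order, the edges $\delta(S_i)$ and the edges $\delta(S'_j)$ are the same, counted with multiplicities.
\end{lem}

\begin{proof}
We recover the edges from the set $\Sigma=zS_1\cdots S_r$. It is a single point exactly when $r=0$. Otherwise the largest height $h$ is the largest $d$ for which $\m_d$ is not constant on $\Sigma$.

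Let $\delta_1\geq\dots\geq\delta_t$ be the edges of the pyramids of height $h$. Let $\Sigma_j$ be the subset of $\Sigma$ where $\m_h$ falls short of its maximum by $j$. Its elements arise by avoiding the apex in exactly $j$ of these $t$ pyramids. Hence it is nonempty precisely for $0\leq j\leq t$, and
$$\max\Sigma_j=\delta_1\cdots\delta_j\cdot\max\Sigma_0 .$$
This determines $\delta_1,\dots,\delta_t$. The set $\Sigma_0$ is a translate of the product of the pyramids of smaller height, so we conclude by induction.
\end{proof}

\section{Determining the relative Weyl groups.}\label{sec:rel}

In this section $p$ is arbitrary. Let $H$ be an absolutely simple group over $L$. Put $V_0=V^{\varphi(I)}$, and let $W_0$ be the centralizer of $\varphi(I)$ in $W$. Then $W_0$ acts faithfully on $V_0$ as an irreducible Weyl group, its reflecting hyperplanes are the intersections of those of $W$ with $V_0$, and every vector of $V_0$ is $W_0$-conjugate to a dominant one (\cite[1.32]{St}). Since $H$ is quasi-split over $L^{\rm ur}$, the group $W_0$ is its relative Weyl group over that field.

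The \emph{residual type} $X$ of $H$ is the type of $W_0\varphi(\sigma)$ acting on $V_0$. If $\varphi(I)\neq1$, then $\varphi(\sigma)$ is trivial on $V_0$, and $X$ is obtained from the root system as follows:
\begin{equation}\label{eq:fold}
A_2\mapsto A_1,\qquad A_{2m-1},\,A_{2m}\mapsto B_m\ (m\geq2),\qquad D_{m+1}\mapsto B_m\ (m\geq 3),\qquad E_6\mapsto F_4,
\end{equation}
except that $D_4\mapsto G_2$ when $3$ divides the order of $\varphi(I)$.

For a parameter $\rho$, let $a_\rho$ be the characteristic polynomial of $\rho(\sigma)$ on $V^{\rho(I)}$. Let $S(H)$ be the set of the $a_\rho$ with $\rho$ elliptic.

\begin{lem}\label{lem:a}
Let $H$ have residual type $X$, and put $h=h(X)$.
\begin{enumerate}
\item The roots of $a_\rho$ have order at most $h$. If $\Phi_h$ divides $a_\rho$, then $a_\rho=c_X$ and $\rho|_I$ is $W$-conjugate to $\varphi|_I$.
\item The set $S(H)$ contains $1$. Its elements of largest degree are the elliptic polynomials of $X$.
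\item If $X=A_n$, then $S(H)=\{(x^j-1)/(x-1): j\mid n+1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:fixed} we may assume that $U=V^{\rho(I)}$ lies in $V_0$. Take $u\in U$ as in the proof of that lemma. The vectors $\rho(\sigma)u$ and $\varphi(\sigma)u$ lie in $V_0$ and are $W$-conjugate, hence $W_0$-conjugate. So $\rho(\sigma)u=su$ for some $s\in W_0\varphi(\sigma)$. The element $s^{-1}\rho(\sigma)\in W$ fixes $u$, and therefore fixes $U$ pointwise. Thus $a_\rho$ divides the characteristic polynomial of $s$ on $V_0$.

If $\Phi_h$ divides $a_\rho$, then $U\otimes\mathbb C$ contains a vector lying on no reflecting hyperplane. By Lemma \ref{lem:fixed}, $\rho=\varphi$ on $I$ and $U=V_0$. This proves (1).

Conversely, each $s\in W_0\varphi(\sigma)$ defines a parameter with $\rho|_I=\varphi|_I$ and $\rho(\sigma)=s$. Together with Lemma \ref{lem:ram}, this gives (2), and also (3) for $n=1$. If $X=A_n$ with $n\geq 2$, then $\varphi$ is trivial, and the elliptic parameters correspond to the separable field extensions of degree $n+1$. An extension of residue degree $j$ gives $a_\rho=(x^j-1)/(x-1)$.
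\end{proof}

Now let $G$ be as in (\ref{eq:factors}). Let $X_i$ be the residual type of $H_i$ and $f_i$ the residue degree of $L_i/k$. For a torus $T$, let $a(T)$ be the characteristic polynomial of $\sigma$ on $X^*(T)^I$. It is an isogeny invariant. By (\ref{eq:ind}),
\begin{equation}\label{eq:a}
a(T)=a(Z)\prod_i a_{\rho_i}(x^{f_i}),
\end{equation}
where $Z$ is the maximal central torus. By Lemma \ref{lem:exist}, the elliptic parameters $\rho_i$ can be chosen freely. So the polynomials $a(T)$, for $T$ elliptic, form a translate of the product of the sets $\{a(x^{f_i}):a\in S(H_i)\}$. By Lemma \ref{lem:a} these sets are pyramids in $E$, with heights $f_ih(X_i)$ and apexes $c_{X_i}(x^{f_i})$.

\begin{prop}\label{prop:rel}
If $G_1$ and $G_2$ have the same elliptic maximal tori up to isogeny, then they have the same pairs $(X_i,f_i)$, counted with multiplicities.
\end{prop}

\begin{proof}
Let $\nu(X,f)$ be the multiplicity of $(X,f)$ for $G_1$ minus that for $G_2$. We use three orders. For each of them, Lemma \ref{lem:a} shows that the edge of a factor depends only on $(X,f)$. By Lemma \ref{lem:pyr}, the sum of $\nu$ over the pairs with a given edge is zero.

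\smallskip\noindent{\bf Step 1.}
For the order $(-\deg)$ the edge is $1/c_X(x^f)$. By Lemma \ref{lem:cox}, $\nu$ vanishes outside the families (I) and (II). Moreover, its sum over the pairs with a given $c_X(x^f)$ is zero.

\smallskip\noindent{\bf Step 2.}
Order first by degree and then lexicographically. For $X\neq A_1$ in the two families, the largest element of $S(H)\setminus\{c_X\}$ is the second largest elliptic polynomial. For $G_2$, $\tri$, $F_4$, $\tw E_6$ this is $\Phi_3$, $\Phi_6^2$, $\Phi_8$, $\Phi_6\Phi_{12}$ respectively. The edges for $f=1$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||l|c||l|c||}
\hline
$A_1$ & $1/y_1$ & $\tw A_2$ & $y_1^3/y_3$\\
$B_n$ & $y_{n-1}y_1/y_n$ & $G_2$ & $\Phi_3/\Phi_6$\\
$\tw D_n$ & $y_{n-2}y_1^2/y_n$ & $\tri$ & $y_2y_3^2/(y_1^2y_6)$\\
$\tw A_3$ & $y_1^3/y_3$ & $F_4$ & $y_2y_4/y_6$\\
$\tw A_n$, $n\geq5$ odd & $y_{n-2}y_3/(y_1y_n)$ & $\tw E_6$ & $y_3^2y_6/(y_1y_2y_9)$\\ \hline
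\end{tabular}
\end{center}
Passing to general $f$ replaces each $y_j$ by $y_{jf}$. Only the edges of $G_2$ vanish at a root of unity of odd order. As the $y_j$ are independent, the only coincidences are between $(F_4,f)$ and $(B_3,2f)$, and between $(\tw A_2,f)$ and $(\tw A_3,f)$. So $\nu$ vanishes on all other pairs, and
$$\nu(F_4,f)+\nu(B_3,2f)=0,\qquad \nu(\tw A_2,f)+\nu(\tw A_3,f)=0 .$$

\smallskip\noindent{\bf Step 3.}
Fix $f$ and use the order $(\deg,\m_{3f})$. Since $\Phi_3^2$ is an elliptic polynomial of $F_4$, the edge of $(F_4,f)$ vanishes at a root of unity of odd order. The edges of $B_3$, $\tw A_2$ and $\tw A_3$ do not, as they lie in the group generated by the $y_j$. Hence $\nu(F_4,f)=0$. Step 1 now gives $\nu(\tw A_2,f)=0$, and Step 2 gives $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
The relative Weyl group of $G$ over $k^{\rm ur}$ is the product of the groups $W_0(H_i)^{f_i}$. So the first assertion follows from the proposition.

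Suppose that both groups split over $k^{\rm ur}$. The pairs $(X_i,f_i)$ then describe the quasi-split inner form of the adjoint group, up to exchanging $B_n$ and $C_n$. The polynomial $a(Z)$ is obtained from (\ref{eq:a}) as the $a(T)$ of least degree, and it determines the unramified torus $Z$ up to isogeny. Conversely, these data determine $\Lambda\otimes\Q$ with the actions of $W$ and $\varphi$. By Lemma \ref{lem:exist} they determine the elliptic maximal tori up to isogeny.
\end{proof}

\section{Main result.}\label{sec:main}

\noindent{\bf Notations:}
In this section $p\geq5$, and $G_1$, $G_2$ are as in Theorem \ref{thm:main}. Let $\Res_{L/k}H$ be a factor of one of their adjoint groups. Write $[L:k]=few$, where $f$ is the residue degree, $e$ is prime to $p$, and $w$ is a power of $p$.

Since $p\geq5$, the wild inertia group of $L$ acts trivially on the diagram of $H$. Let $Y$ be the type of the coset $W\varphi(\tau)$ of $H$, and let $X$ be the residual type. Either $Y$ is the untwisted form of $X$, or $Y$ is twisted and $X$ is given by (\ref{eq:fold}).

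We call $D=(X,Y,f,e,w)$ the \emph{datum} of the factor. It determines $\varphi(\tau)$, and $\varphi(\sigma)$ modulo $\langle\varphi(\tau)\rangle$, up to simultaneous conjugacy. This is clear if $\varphi(\tau)=1$. Otherwise $\langle\varphi(\tau)\rangle$ is its own centralizer in the group of diagram automorphisms, and $\varphi(\sigma)$ acts on it by the power $q^f$.

Let $\nu(D)$ be the multiplicity of $D$ for $G_1$ minus that for $G_2$. Theorem \ref{thm:main} will follow once we show that $\nu=0$.

\subsection{Inner forms of type $A_{n-1}$ with $p\mid n$.}
These factors may have only one tamely ramified elliptic parameter, so we treat them first, using wildly ramified ones.

\begin{lem}\label{lem:wild}
If $X=A_{n-1}$ and $p\mid n$, then $\nu(D)=0$.
\end{lem}

\begin{proof}
We attach to each rational representation $M$ of $\Gamma$ an integer $\mu(M)$, additive in $M$ and depending only on $M|_I$. If $k$ has characteristic $0$, it is the exponent of the Artin conductor. In characteristic $p$, choose a finite Galois extension of $k$ containing the fields $L_i$ of both groups, let $N$ be its wild inertia group, and put $\mu(M)=-\dim M^N$.

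The pairs $\big(a(T),\mu(X^*(T)\otimes\Q)\big)$, for $T$ elliptic, form a translate of a product of finite subsets of $E\times\Z$, one for each factor. These are pyramids by Lemma \ref{lem:a}(1). Use the order $(-\deg,\mu)$. The first coordinate of each edge is $1/c_X(x^f)$. By Lemma \ref{lem:cox}, it singles out the factors with $X=A_{n-1}$ and a given $f$.

For such a factor, the parameters with $a_\rho=1$ correspond to the totally ramified separable extensions $K/L$ of degree $n$, and the apex corresponds to the unramified one. By Lemma \ref{lem:pyr}, it suffices to show that the second coordinate of the edge determines $ew$.

In characteristic $0$, the induction formula for conductors shows that this coordinate is $f$ times the largest discriminant exponent of such a $K/L$. That exponent is $n-1+n\,v_L(n)$, where $v_L$ is the normalized valuation (\cite[III, \S6]{Se1}). It is attained by adjoining an $n$-th root of a uniformizer. Since $v_L(n)=ew\,v_k(n)$ and $v_k(n)>0$, we obtain $ew$.

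In characteristic $p$, write $n=p^jn'$ with $p\nmid n'$. The group $N$ is pro-$p$ and normal, so it has at least $n'$ orbits on the $L$-embeddings of $K$. This bound is attained. Indeed, $H^1(L,\Z/p)$ is infinite by Artin--Schreier theory, and only finitely many of its elements vanish on $N$. So there is a $(\Z/p)^j$-extension of $L$ onto whose Galois group $N$ surjects, and we take its compositum with a totally ramified extension of degree $n'$. The second coordinate of the edge is therefore $few(n-n')$.
\end{proof}

\subsection{An invariant of the character lattice.}
Call a parameter $\rho$ of $H$ \emph{tame} if it is trivial on the wild inertia group of $L$. It is then a pair $t=\rho(\tau)$, $s=\rho(\sigma)$ satisfying
\begin{equation}\label{eq:ts}
t\in W\varphi(\tau),\qquad s\in W\varphi(\sigma),\qquad sts^{-1}=t^{q^f},\qquad p\nmid\text{order of }t .
\end{equation}
Let $b_\rho$ be the characteristic polynomial of $t$ on $V$.

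Call an elliptic maximal torus $T$ of $G$ \emph{moderate} if all the $\rho_i$ are tame. The torus itself may be wildly ramified, because the fields $L_i$ may be. By (\ref{eq:ind}), the moderate tori are the elliptic ones for which $X^*(T)^P$ has the largest rank. Hence $G_1$ and $G_2$ have the same moderate tori.

Consider $\Z_p$-lattices on which $I$ acts through a finite quotient. They satisfy the Krull--Schmidt theorem. For an indecomposable lattice $M$ with $M^P\neq0$, let $n_d$ be the number of eigenvalues of order $d$ of $\tau$ on $M^P$, and put
$$\theta(M)=\Big(\prod_d\Phi_d^{\,n_d/\deg\Phi_d}\Big)^{\rk M/\rk M^P}\ \in\ E\otimes\Q .$$
Put $\theta(M)=1$ if $M^P=0$. Extend $\theta$ multiplicatively to direct sums, and let $\theta(T)=\theta(X^*(T)\otimes\Z_p)$.

\begin{lem}\label{lem:theta}
There is an element $\theta_0$, depending only on $G$, such that every moderate torus $T$ satisfies
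$$\theta(T)=\theta_0\prod_i b_{\rho_i}(x^{e_i})^{w_if_i}.$$
If $G$ splits over a tamely ramified extension, then $\theta(T)$ is the characteristic polynomial of $\tau$ on $X^*(T)$.
\end{lem}

\begin{proof}
Let $\rho$ be the parameter of $T$. The spaces $V^{\rho(P)}$ and $V^{\varphi(P)}$ have the same dimension, so by Lemma \ref{lem:fixed} we may assume that $\rho=\varphi$ on $P$. This already gives the last assertion.

Write $\Lambda_\rho$ and $Q_\rho$ for $\Lambda\otimes\Z_p$ and $Q\otimes\Z_p$ with $I$ acting through $\rho$, and similarly for $\varphi$. As in the proof of Schanuel's lemma, consider
$$M=\{(u,v)\in\Lambda_\rho\oplus\Lambda_\varphi:\ u-v\in Q\otimes\Z_p\}.$$
This lattice is stable under $I$, since $W$ acts trivially on $\Lambda/Q$. Its two projections are surjective, with kernels $Q_\varphi$ and $Q_\rho$. The diagonal is a $P$-equivariant section of each. Averaging over a finite quotient of $I/P$, whose order is prime to $p$, gives $I$-equivariant sections. Thus
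$$\Lambda_\rho\oplus Q_\varphi\cong\Lambda_\varphi\oplus Q_\rho ,$$
and $\theta(T)=\theta_0\,\theta(Q_\rho)$ with $\theta_0=\theta(\Lambda_\varphi)/\theta(Q_\varphi)$.

Now let $M_i=\Ind_{L_i}^k(Q_i,\rho_i)\otimes\Z_p$. Its restriction to $P$ is a sum of transitive permutation lattices of rank $w_i$. These are indecomposable, as $P$ is pro-$p$. By Krull--Schmidt, every $I$-summand $M'$ of $M_i$ satisfies $\rk M'=w_i\rk (M')^P$. So $\theta(M_i)$ is the $w_i$-th power of the characteristic polynomial of $\tau$ on $M_i^P$.

By Mackey's formula, $M_i^P$ is a sum of $f_i$ modules induced from $\overline{\langle\tau^{e_i}\rangle}$. In each inducing module $\tau^{e_i}$ acts as a generator of the image of inertia under $\rho_i$. All such generators have characteristic polynomial $b_{\rho_i}$, since $\rho_i$ is rational. So $\tau$ has characteristic polynomial $b_{\rho_i}(x^{e_i})^{f_i}$ on $M_i^P$.
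\end{proof}

Under either hypothesis of Theorem \ref{thm:main}, the pairs $(a(T),\theta(T))$, for $T$ moderate, therefore form the same subset of $E\times(E\otimes\Q)$ for $G_1$ and for $G_2$. It is a translate of the product, over the factors, of the sets
$$S_D=\big\{\big(a_\rho(x^f),\,b_\rho(x^e)^{wf}\big):\ \rho\text{ tame and elliptic}\big\}.$$
The set $S_D$ depends only on the datum $D$. This follows from (\ref{eq:ts}), because replacing $s$ by $st^j$ changes neither polynomial.

By Lemma \ref{lem:a}(1), $S_D$ is a pyramid unless it is a single point. A single point only translates the product, and the next proof shows that it can occur only for the data of Lemma \ref{lem:wild}. The apex comes from $a_\rho=c_X$ and $b_\rho=b_\varphi$. So, for every order, the edge of $D$ has the form
\begin{equation}\label{eq:edge}
\big((a/c_X)(x^f),\ R(x^e)^{wf}\big),\qquad R=b/b_\varphi ,
\end{equation}
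where $a=a_\rho$ and $b=b_\rho$ for some $\rho$. By Lemma \ref{lem:pyr}, \emph{the sum of $\nu$ over the data with a given edge is zero}. From now on we disregard the data of Lemma \ref{lem:wild}.

\subsection{Reduction to four families of pairs.}

\begin{lem}\label{lem:pairs}
The function $\nu$ vanishes outside the following pairs of data, and its sum over each pair is zero. The two members of a pair have the same $f,e,w$, and their types $(X,Y)$ are:
\begin{enumerate}
\item[(i)] $(B_m,B_m)$ and $(\tw D_m,D_m)$, where $p\mid m$;
\item[(ii)] $(B_m,\tw D_{m+1})$ and $(\tw D_m,D_m)$, where $p\mid m+1$;
\item[(iii)] $(B_m,\tw A_{2m})$ and $(B_m,\tw A_{2m-1})$, where $p\mid 2m+1$;
\item[(iv)] $(\tw A_m,A_m)$ and $(\tw A_{m-1},A_{m-1})$, where $m$ is odd and $p\mid m+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Order first by $-\deg$ of the first coordinate, and then lexicographically by the second coordinate. We compute the polynomials $a$ and $b$ in (\ref{eq:edge}). Note that $\deg a=\dim V^t$. Let $m$ be the rank of $X$.

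Suppose first that $Y=A_m$ and $p\mid m+1$, so that $X=\tw A_m$. Then $t$ is not an $(m+1)$-cycle, so $\deg a\geq1$. The largest choice with $\deg a=1$ is an $m$-cycle. It occurs with $s=-s_0$, where $s_0\in S_m$ conjugates $t$ to $t^{q^f}$. Thus $a=y_1$ and $b=x^m-1$. We call this the \emph{special case}.

In all other cases $a=1$, and $b$ is the largest elliptic polynomial of $Y$ whose roots have order prime to $p$. If $p\nmid h(Y)$, it is $c_Y$. If $p\mid h(Y)$, it is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||c||c|c|c|c|c|c||}
\hline
$Y$ & $B_m$ & $D_m$ & $\tw D_{m+1}$ & $\tw A_{2m-1}$ & $\tw A_{2m}$ & $E_8$\\ \hline
$b$ & $y_{m-1}y_1$ & $y_{m-2}y_2$ & $y_{m-1}y_1^2$ & $y_{2m-3}y_3/y_1$ & $y_{2m-1}y_1$ & $\Phi_{24}$\\ \hline
\end{tabular}
\end{center}
To justify this we must show that an element $t$ with characteristic polynomial $b$ extends to a solution of (\ref{eq:ts}). The element $\varphi(\sigma)^{-1}t^{q^f}\varphi(\sigma)$ lies in $W\varphi(\tau)$ and has characteristic polynomial $b$. Each of our polynomials belongs to a single $W$-conjugacy class, so this element is $W$-conjugate to $t$. This provides $s$.

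\smallskip\noindent{\it The edge determines $f,e,w$, $R$ and $a/c_X$.}
The function $R$ has a simple zero, except when $Y=\tw A_5$ and $p=5$. In that case $R=\Phi_6^2/(\Phi_1^3\Phi_2)$ has a simple pole. So $wf$ is the greatest common divisor of the multiplicities in the divisor of $R(x^e)^{wf}$.

The pole of $R$ at $1$ is of higher order than any other pole, except when $Y=\tw A_{2m}$ and $b=c_Y$. In that case the poles are $\pm1$, and the set of zeros is not stable under $x\mapsto-x$. So no nontrivial rotation $x\mapsto\zeta x$ preserves the divisor of $R$, and exactly $e$ rotations preserve that of $R(x^e)$.

We now know $wf$, $e$ and $R$. The pole of $R$ at $1$ has order $m-\deg a$, and the first coordinate of the edge has degree $-f(m-\deg a)$. This gives $f$, and hence $w$ and $a/c_X$.

\smallskip\noindent{\it Comparison of the types.}
In the special case with $m$ even, $c_X/a=y_{m+1}/y_1^2$ is not a polynomial, and this identifies $(X,Y)$. In the special case with $m$ odd, the edge equals that of $(\tw A_{m-1},A_{m-1})$, which gives (iv).

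In the other cases we know $c_X$. Unless $c_X$ is $y_m$, $\Phi_6$ or $\Phi_{12}$, it determines $X$, and $Y$ is the untwisted form of $X$. For $c_X=y_1,\Phi_6,\Phi_{12}$ the possibilities for $(X,Y)$ are, respectively,
\begin{gather*}
(A_1,A_1),\ (A_1,\tw A_2);\qquad (\tw A_2,A_2),\ (G_2,G_2),\ (G_2,\tri);\\
(\tri,D_4),\ (F_4,F_4),\ (F_4,\tw E_6).
\end{gather*}
The corresponding values of $h(Y)$ are $2,6$; $\;3,6,12$; $\;6,12,18$. They are prime to $p$, so $h(Y)$ is the largest $d$ with $\m_d(R)\neq 0$. This separates the possibilities.

For $c_X=y_m$ with $m\geq2$, the values of $(x-1)^mR$ are the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||l|c|c||}
\hline
$(X,Y)$ & $p\nmid h(Y)$ & $p\mid h(Y)$\\ \hline
$(B_m,B_m)$ & $y_m$ & $y_{m-1}y_1$\\
$(\tw D_m,D_m)$, $m\geq4$ & $y_{m-1}y_1$ & $y_{m-2}y_2$\\
$(B_m,\tw D_{m+1})$, $m\geq3$ & $y_{m+1}/y_1$ & $y_{m-1}y_1$\\
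$(B_m,\tw A_{2m-1})$ & $y_{2m-1}/y_1^{m-1}$ & $y_{2m-3}y_3/y_1^m$\\
$(B_m,\tw A_{2m})$ & $y_{2m+1}/y_1^{m+1}$ & $y_{2m-1}/y_1^{m-1}$\\
$(\tw A_m,A_m)$, $m$ odd & $(x^{m+1}-1)/(x-1)$ & special case\\ \hline
\end{tabular}
\end{center}
Since $p\geq5$, the entry $y_{m-1}y_1$ occurs only for $m\geq4$. The only coincidences are thus (i), (ii) and (iii). These pairs are disjoint, because $p$ divides at most one of $m$, $m+1$, $2m+1$.
\end{proof}

\subsection{Separating the pairs.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
To a pair in the family (i), (ii), (iii), (iv) we attach the integer
$$r=2m-2,\qquad 2m,\qquad 4m-2,\qquad m-1$$
respectively. Note that $r\geq6$, and that $m\geq9$ in (iv). We list, by their cycle types, all the elements $t$ of order prime to $p$ which have an eigenvalue of order at least $r$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||c|l|l||}
\hline
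 & first member & second member\\ \hline
(i) & $(\overline{m-1},\overline1)$, $\ (\overline{m-1},1)$ & $(\overline{m-1},\overline1)$\\
(ii) & $(\overline m,1)$ & none\\
(iii) & $-(2m-1,1,1)$, $\ -(2m-1,2)$ & $-(2m-1,1)$\\
(iv) & $(m,1)$, $\ (m-1,2)$, $\ (m-1,1,1)$ & $(m)$, $\ (m-1,1)$\\ \hline
\end{tabular}
\end{center}
A bar denotes a negative cycle. The eigenvalues in question are simple. They have order exactly $r$, except for the $m$-cycles in (iv), where they have order $m$.

Each listed $t$ extends to an elliptic parameter. Indeed, choose a (signed) permutation $s_0$ of the support of the longest cycle which conjugates $t$ to $t^{q^f}$. It acts trivially on $V^t$. One of $-s_0$ and $-s_0t$ lies in $W\varphi(\sigma)$, and we take it as $s$. Moreover, in each case any $s$ normalizing $\langle t\rangle$ has eigenvalues $\pm1$ on $V^t$. So every elliptic parameter extending $t$ has $a=y_1^{\dim V^t}$.

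Suppose that $\nu\neq0$. Let $d$ be the largest value of $er$ among the pairs on which $\nu$ does not vanish, and consider only these pairs. Let $\lambda$ be $\m_d$ applied to the second coordinate. We have $\m_d(b(x^e))=\m_{d'}(b)$, where $d'=d/\gcd(d,e)\geq r$. So for an order beginning with $\lambda$, a member of a pair can have an edge with $\lambda>0$ in only two situations:
\begin{itemize}
\item $d'=r$, which forces $d=er$;
\item the pair belongs to (iv) and $d'=m$.
\end{itemize}
In the second situation $t$ is an $m$-cycle for both members. Their edges are then equal and their contributions cancel. Thus, in the sum of $\nu$ over the data with a given edge with $\lambda>0$, only the pairs with $er=d$ count.

First use the order $(\lambda,\deg)$, the degree being that of the first coordinate. For the pairs with $er=d$, the edges with $\lambda>0$ have the following first coordinates:
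\begin{itemize}
\item $y_f/y_{mf}$ for the first members of (i), (ii), (iii);
\item $1/y_{mf}$ for the second members of (i), (iii);
\item $y_f^2/y_{mf}$ for both members of (iv).
\end{itemize}
An edge of the first kind determines $f$ and $m$, hence the family, hence $e=d/r$, and finally $w$, since $\lambda=wf$. So $\nu$ vanishes on the pairs in (i), (ii), (iii) with $er=d$.

Next use the order $(\lambda,-\deg)$. For a pair in (iv) with $er=d$, the edge of the first member comes from the cycle type $(m-1,2)$ and has first coordinate $y_f/y_{mf}$. For the second member the first coordinate is still $y_f^2/y_{mf}$. As before, the edge of the first member determines its datum. So $\nu$ vanishes on these pairs too, which contradicts the choice of $d$.

Hence $G_1$ and $G_2$ have the same data with the same multiplicities. This gives the required bijection. The formula $W(G)=\prod_iW(H_i)^{f_ie_iw_i}$ then shows that $W(G_1)\cong W(G_2)$.
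\end{proof}

\section{Groups with isogenous tori and different Weyl groups.}\label{sec:ex}

In this section $k$ is a finite extension of $\Q_p$, with $p$ arbitrary. The isogeny class of a torus $T$ is given by the character of the representation $X^*(T)\otimes\Q$, which we call the \emph{trace} of $T$. For a finite extension $K/k$, let $\pi_K$ be the permutation character of $\Gamma$ on the $k$-embeddings of $K$.

\begin{lem}\label{lem:field}
Let $B$ be a finite simple $\F_p[\Gamma/P]$-module with $B^\tau=0$. There is a totally ramified extension $K/k$ of degree $|B|$ such that $\pi_K(\gamma)=1$ whenever $B^\gamma=0$. If $K$ and $K'$ arise in this way from non-isomorphic modules, then $K\otimes_kK'$ is a totally ramified field extension of $k$.
\end{lem}

\begin{proof}
Tate's Euler characteristic formula (\cite[II.5.7]{Se2}) gives $|H^1(k,B)|\geq|B|^{[k:\Q_p]}$. Choose a cocycle $z$ with nonzero class. We have $H^1(\Gamma/P,B)=0$, since $I/P$ has order prime to $p$ and $B^\tau=0$. So $z|_P$ is a nonzero $\Gamma$-equivariant homomorphism $P\to B$, and it is surjective because $B$ is simple.

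Let $\Gamma$ act on the set $B$ by $v\mapsto\gamma v+z(\gamma)$. Then $P$ acts transitively, so this set defines a totally ramified extension $K$. If $\gamma-1$ is invertible on $B$, then $\gamma$ has exactly one fixed point. For non-isomorphic simple modules $B$ and $B'$, the map $P\to B\oplus B'$ is still surjective.
\end{proof}

\subsection{A quasi-split reductive example.}
We begin with a small example which shows the mechanism. Let $q\equiv3\pmod4$. The quaternion group $Q_8$ is a quotient of $\Gamma/P$, and the four characters $\chi:\Gamma\to\{\pm1\}$ factor through it. Apply the lemma to $B=\F_p^2$, using an embedding $Q_8\subset\SL_2(\F_p)$.

No nontrivial element of $Q_8$ has a nonzero fixed vector, so $\pi_K-1$ is supported on the kernel of $\Gamma\to Q_8$. Hence
$$\chi\,\pi_K=\chi+(\pi_K-1).$$
As $[K:k]=p^2$ is odd, the $\chi$ restrict to the four characters of order at most $2$ of the Galois group of $K$. Let $S$ be the norm one torus of $K/k$. The identity says that $\Res_{K/k}\SL_2$ and $\SL_2\times S$ have the same maximal tori up to isogeny. Their Weyl groups have orders $2^{p^2}$ and $2$.

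\subsection{Semisimple examples.}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Zsigmondy's theorem, every odd prime is the order of $q$ modulo some prime. So we can choose odd primes $p<m_1<\ell_1<m_2<\ell_2$ such that $q$ has order $m_i$ modulo $\ell_i$. Put $m=m_1m_2$ and $n=\ell_1\ell_2$. Below, $\ell$ denotes either $\ell_1$ or $\ell_2$.

\smallskip\noindent{\it Two modules.}
In a finite field of characteristic $p$, take roots of unity $\zeta$ and $\xi$ of orders $n$ and $m^2$. Let $J$ be the $m$-dimensional representation of $\Gamma/P$ in which $\tau$ is diagonal with entries $\zeta^{q^j}$ and $\sigma$ permutes the basis cyclically. Its image has order $mn$. Let $\psi$ be the unramified character with $\psi(\sigma)=\xi\zeta$, and let $B_\pm$ be a simple $\F_p[\Gamma/P]$-submodule of $J\otimes\psi^{\pm1}$. Then $B_\pm^\tau=0$.

Suppose that $\gamma=\tau^b\sigma^a$ has a nonzero fixed vector in $B_\pm$. Then $(\xi\zeta)^{\mp a}$ is an eigenvalue of $J(\gamma)$. So $\xi^{amn}=1$, which means that $m\mid a$. Now $J(\gamma)$ is diagonal, and we conclude that
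\begin{equation}\label{eq:cong}
m\mid a\qquad\text{and}\qquad bq^j\pm a\equiv0\pmod n\quad\text{for some }j .
\end{equation}
If $\gamma$ has nonzero fixed vectors in both modules, then $b(q^j+q^{j'})\equiv0\pmod n$ for some $j,j'$. Since $q$ has odd order modulo each $\ell$, this forces $n\mid b$, and then $n\mid a$.

The elements $\tau$ and $\sigma^{m^2}$ define an action of $(\Z/n)^2$ on $B_+$. Every character of this non-cyclic group has a nontrivial kernel. So some $\gamma$ with $(a,b)\not\equiv(0,0)\pmod n$ has a nonzero fixed vector in $B_+$, and it has none in $B_-$. Thus $B_+\not\cong B_-$.

Lemma \ref{lem:field} gives totally ramified fields $K_+$, $K_-$ and $K_0=K_+\otimes_kK_-$, whose degrees are powers of $p$. Put
$$\varepsilon=(\pi_{K_+}-1)(\pi_{K_-}-1)=\pi_{K_0}+1-\pi_{K_+}-\pi_{K_-}.$$
Then $\varepsilon(1)>0$, and $\varepsilon(\gamma)=0$ unless $n\mid a$.

\smallskip\noindent{\it Two identities.}
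Since $\ell\nmid p(q-1)$, the field $k$ has exactly two extensions of degree $\ell$ up to isomorphism, one unramified and one totally ramified. Let $u$ and $v$ be their permutation characters. We have $u(\gamma)=\ell$ if $\ell\mid a$, and $u(\gamma)=0$ otherwise. The value $v(\gamma)$ is the number of fixed points of $j\mapsto q^aj+b$ on $\Z/\ell$.

Under (\ref{eq:cong}) we therefore have $u(\gamma)=v(\gamma)$. If $\gamma$ has no nonzero fixed vector in $B_+$ or in $B_-$, then $\pi_{K_\pm}(\gamma)=1$. Hence, for $K\in\{k,K_+,K_-,K_0\}$,
\begin{equation}\label{eq:id}
\pi_K\,(v-u)=v-u,\qquad\text{and also}\qquad \varepsilon\,(u-1)=(\ell-1)\,\varepsilon .
\end{equation}

\smallskip\noindent{\it The groups.}
For each such $K$, let $\Delta_K$ be a central division algebra of degree $\ell$ over $K$, and put $G(\ell,K)=\Res_{K/k}\SL_1(\Delta_K)$. Its maximal tori come from the field extensions of $K$ of degree $\ell$. There are two of these, obtained from those of $k$ by base change. So the traces are $\pi_K(u-1)$ and $\pi_K(v-1)$. By (\ref{eq:id}) they form the set
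$$\pi_K(u-1)+\{0,\ v-u\}.$$
Put
$$M_\ell=G(\ell,K_0)\times G(\ell,k),\qquad N_\ell=G(\ell,K_+)\times G(\ell,K_-).$$
The set of traces of the maximal tori of $M_\ell$ is the translate of that of $N_\ell$ by $\varepsilon(u-1)=(\ell-1)\varepsilon$. Now define
$$G_1=M_{\ell_1}^{\,\ell_2-1}\times N_{\ell_2}^{\,\ell_1-1},\qquad G_2=N_{\ell_1}^{\,\ell_2-1}\times M_{\ell_2}^{\,\ell_1-1}.$$
For both groups, the set of traces is the translate by $(\ell_1-1)(\ell_2-1)\varepsilon$ of that of $N_{\ell_1}^{\,\ell_2-1}\times N_{\ell_2}^{\,\ell_1-1}$. So they have the same maximal tori up to isogeny. But $W(G_1)$ has $(\ell_2-1)\varepsilon(1)$ more simple factors of type $A_{\ell_1-1}$ than $W(G_2)$.
\end{proof}

\section*{Notes.}

The proof of Theorem \ref{thm:main} uses only the lattices $X^*(T)\otimes\Z_p$. It therefore suffices that the tori agree up to isogenies of degree prime to $p$.

By Lemma \ref{lem:exist}, a group and its inner forms have the same elliptic maximal tori. So the inner form cannot be recovered under our hypotheses.

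For $p=2,3$, Theorem \ref{thm:rel} determines the absolute Weyl group when both groups split over $k^{\rm ur}$. For ramified groups in these residue characteristics, the argument of \S\ref{sec:main} breaks down in two places. Wild inertia may act on the diagrams of the $H_i$, and some of the elements $t$ used there have order divisible by $p$.

\end{document}
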